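# The minimum degrees that force a friends-and-strangers graph to be connected

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mawhinney proved that if $X,Y$ are connected $n$-vertex graphs with $\delta(X)\le\delta(Y)$ and $2\delta(X)+3\delta(Y)\ge 3n$, then $\mathrm{FS}(X,Y)$ is connected and has diameter $O(n^2/\delta(X))$. For $\delta(X)$ above an absolute constant, we prove the same conclusion on a strictly larger region of degree pairs, and this region is best possible up to an additive $3$ in the degrees. In particular, $3n$ can be replaced by the sharp value $3n-4$. The main step is a description of all components of $\mathrm{FS}(X,Y)$ when $\delta(X)+\delta(Y)\ge n+\varepsilon\delta(X)$.

## 1. Introduction

Let $X$ and $Y$ be graphs on $n$ vertices. We call the vertices of $X$ *positions* and those of $Y$ *tokens*. Two distinct tokens are *friends* if they are adjacent in $Y$, and *strangers* otherwise. A *configuration* is a bijection $\sigma:V(X)\to V(Y)$, and a *move* swaps two friends on adjacent positions. The friends-and-strangers graph $\mathrm{FS}(X,Y)$ of Defant and Kravitz [5] has the configurations as vertices and the moves as edges. Inversion of bijections gives $\mathrm{FS}(X,Y)\cong\mathrm{FS}(Y,X)$.

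### Previous results

Alon, Defant and Kravitz [1] asked which pairs of minimum degrees force $\mathrm{FS}(X,Y)$ to be connected. Suppose that $X,Y$ are connected and $\delta(X)\le\delta(Y)$. Bangachev [2] proved that
$$2\delta(X)+3\delta(Y)\ge 3n \tag{1}$$
suffices when $\delta(X)>n/2$, and conjectured that (1) always suffices. Mawhinney [7] proved this conjecture, with the diameter bound $O(n^2/\delta(X))$, and showed that this bound has the best possible order. To our knowledge, this is the strongest previous result on the question.

Two families of disconnected examples are known. Blow-ups of the cycle $C_k$, $k\ge5$, have degree ratios tending to $(3/k,\,1-2/k)$ [1, 2]. Blow-ups of a seven-vertex graph give ratios on a segment of the line $9a+4b=7$ [7, Section 7, where the example is credited to ChatGPT]. Between these examples and (1), a region of positive area remained open.

### New results

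We close this gap. Define
$$\mathcal R=\bigcup_{k\ge5}\Big\{(a,b):a\le\tfrac3k,\ b\le1-\tfrac2k\Big\}\ \cup\ \Big\{(a,b):b\le\tfrac58,\ 9a+4b\le7\Big\},$$
where $k$ ranges over integers.

**Theorem 1.** *There are absolute constants $\delta_0$ and $C$ with the following properties.*

*(a) Let $X,Y$ be connected $n$-vertex graphs with $\delta_0\le\delta(X)\le\delta(Y)$. If*
$$\Big(\frac{\delta(X)+1}{n},\frac{\delta(Y)+1}{n}\Big)\notin\mathcal R,$$
*then $\mathrm{FS}(X,Y)$ is connected and has diameter at most $Cn^2/\delta(X)$.*

*(b) If $d_1,d_2$ are integers with $\delta_0\le d_1\le d_2$ and $\big(\frac{d_1+1}n,\frac{d_2+1}n\big)\in\mathcal R$, then there are connected $n$-vertex graphs with $\delta(X)\ge d_1-3$ and $\delta(Y)\ge d_2-2$ for which $\mathrm{FS}(X,Y)$ is disconnected.*

Part (a) is new. Part (b) comes from rounding the known constructions. In (a), $\delta(X)$ need not grow with $n$. Some lower bound on it is necessary, because $\mathrm{FS}(C_n,Y)$ is disconnected when $Y$ is $K_n$ minus a perfect matching [5; 7, Section 9]. For $\delta(X)<\delta_0$ we do not improve on [7].

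Let $d_n$ be the least $d$ such that $\delta(X),\delta(Y)\ge d$ forces $\mathrm{FS}(X,Y)$ to be connected. It was known that $3n/5-2\le d_n\le\lceil3n/5\rceil$ [1, 2].

**Corollary 2.**

*(a) If $X,Y$ are connected, $\delta_0\le\delta(X)\le\delta(Y)$ and $2\delta(X)+3\delta(Y)\ge3n-4$, then $\mathrm{FS}(X,Y)$ is connected and has diameter at most $Cn^2/\delta(X)$. This is false with $3n-5$.*

*(b) Fix $0<a\le b<1$. For connected $X,Y$ and all large $n$, the conditions $\delta(X)\ge an$ and $\delta(Y)\ge bn$ force $\mathrm{FS}(X,Y)$ to be connected if and only if neither of the following holds:*

- *$a<3/k$ and $b<1-2/k$ for some integer $k\ge5$;*
- *$b<5/8$ and $9a+4b<7$.*

*When connectivity is forced, the diameter is $O(n)$.*

*(c) If $n=5m+r$ is large and $0\le r\le4$, then $d_n=3m+\max(0,r-2)$.*

For example, $(a,b)=(0.52,0.61)$ forces connectivity although $2a+3b=2.87$. For large $n$, part (b) answers the classification question and the weighted-clique question of [7, Section 9]. It also proves the diameter conjecture made there.

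These results rest on a structure theorem. Write $e_X(\cdot,\cdot)$ and $e_Y(\cdot,\cdot)$ for the number of edges between two sets. Call a partition of $V(X)$ *$\sigma$-closed* if any two distinct parts $A,B$ satisfy
$$e_X(A,B)=0\quad\text{or}\quad e_Y(\sigma(A),\sigma(B))=0.$$
The common refinement of two $\sigma$-closed partitions is $\sigma$-closed, so there is a finest one, $\mathcal P(\sigma)$. It is the final partition in the jigsaw percolation process of Brummitt, Chatterjee, Dey and Sivakoff [4]. We say that $\sigma$ *percolates* if $\mathcal P(\sigma)$ has one part.

Every move takes place inside a part of any closed partition. Hence $\mathcal P(\sigma)$ and the token sets of its parts are constant on each component of $\mathrm{FS}(X,Y)$. Under a degree condition much weaker than (1), there is no other invariant.

**Theorem 3.** *For every $\varepsilon\in(0,1)$ there are $\delta_\varepsilon$ and $C_\varepsilon$ such that the following holds. Let $X,Y$ be $n$-vertex graphs, not necessarily connected, and put $\delta=\min(\delta(X),\delta(Y))$. Suppose that*
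$$\delta\ge\delta_\varepsilon\qquad\text{and}\qquad\delta(X)+\delta(Y)\ge n+\varepsilon\delta .$$
*Then $\sigma$ and $\tau$ lie in the same component of $\mathrm{FS}(X,Y)$ if and only if $\mathcal P(\sigma)=\mathcal P(\tau)$ and $\sigma(A)=\tau(A)$ for every part $A$. Every component has diameter at most $C_\varepsilon n^2/\delta$.*

For large $\delta$, this also improves the bound $O(n^2)$ proved in [7] for components under (1).

### Method

Starting from a percolating configuration, we grow and merge regions in which tokens can be rearranged almost freely. In a large enough region we assemble a bounded set of tokens that can travel through $X$ and carry out any transposition. This proves Theorem 3 (Sections 2–5). Theorem 1 then reduces to a problem about weighted graphs, which we solve in Section 6.

The travelling set is analogous to the mobile clusters of kinetically constrained lattice gases (see [3]). The only external result we need is the following case of Wilson's theorem. The idea of applying it to closed neighbourhoods comes from [1].

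**Wilson's theorem** [8]. *If $H$ is a 2-connected graph on $m\ge4$ vertices that contains a triangle, then $\mathrm{FS}(K_{1,m-1},H)$ is connected.*

## 2. Set-up for Theorem 3

Throughout Sections 2–5 we assume the hypotheses of Theorem 3, with $\delta=\delta(X)\le\delta(Y)$. Implied constants depend only on $\varepsilon$, and $\delta$ is sufficiently large in terms of $\varepsilon$. Put
$$D=n-1-\delta(Y),\qquad s=\varepsilon\delta .$$
Every token has at most $D$ strangers, and
$$D+1\le\delta-s,\qquad n>D+\delta .$$

We write $N(x)$ and $N[x]$ for open and closed neighbourhoods in $X$. A set of tokens is *$p$-connected* if it induces a $p$-connected subgraph of $Y$. Adding a token with at least $p$ friends in such a set preserves $p$-connectivity. To *interchange* two tokens means to transpose them by a sequence of moves that returns every other token to its place.

We use three elementary facts.

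**(F1)** If $N_0$ consists of $\delta$ neighbours of $x$, then every token has at least $s$ friends on $N_0\cup\{x\}$, in every configuration.

**(F2)** Consider a shortest path in an $m$-vertex graph. If all its vertices except possibly the last have degree at least $d$, then its length is at most $3m/d$. Indeed, the neighbourhoods of every third vertex are disjoint.

**(F3)** Suppose that certain tokens each need at most $p$ more friends in a set under construction. If we add a token that is a friend of a fraction $c$ of those still in need, then the total need is multiplied by at most $1-c/p$.

The core of Theorem 3 is the following statement.

**Proposition 4.** *Any two percolating configurations are at distance $O(n^2/\delta)$.*

*Proof of Theorem 3 from Proposition 4.* Necessity was observed in the introduction. Suppose that $\mathcal P(\sigma)=\mathcal P(\tau)$, with the same token sets. For a part $A$, put $X_A=X[A]$ and $Y_A=Y[\sigma(A)]$. The restrictions of $\sigma$ and $\tau$ to $A$ percolate, since otherwise the partition could be refined.

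Take $x\in A$ and $t\in\sigma(A)$. No other part both contains a neighbour of $x$ and holds a friend of $t$. Therefore
$$e_A:=\delta(X_A)+\delta(Y_A)-|A|\ \ge\ \delta(X)+\delta(Y)-n\ \ge\ \varepsilon\delta .$$
In particular, both $\delta(X_A)$ and $\delta(Y_A)$ are at least $\varepsilon\delta$. Also $|A|-\delta(Y_A)\le D+1\le\delta$, so
$$\delta(X_A)\le e_A+\delta\le 2e_A/\varepsilon .$$
Thus Proposition 4 applies to $(X_A,Y_A)$ with $\varepsilon/2$ in place of $\varepsilon$, after exchanging the roles of the two graphs if necessary. Treating the parts in turn takes $\sum_A O(|A|^2/\delta)=O(n^2/\delta)$ moves. ∎

The components of $X$ always form a closed partition. In proving Proposition 4 we may therefore assume that $X$ is connected.

## 3. Keys

A *key* is a 2-connected set $Q$ of at least four tokens such that $Y[Q]$ contains a triangle and all but at most $s/2$ tokens of $Y$ have at least two friends in $Q$.

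**Lemma 5.** *There is $\kappa=O(1)$ such that, whenever $T,F$ are sets of tokens with $|T|\ge D+\delta$ and $|F|\le s/4$, the set $T\setminus F$ contains a key of size at most $\kappa$.*

*Proof.* The set $T'=T\setminus F$ has at least $2D+3s/4$ elements. So, even after $O(1)$ elements are deleted from $T'$, every token is a friend of at least half of the remaining ones, and any two tokens have a common friend among them.

Start with a triangle in $T'$. At most $2(D+1)\le2\delta$ tokens have fewer than two friends in it. By averaging and (F3), adding $O(1)$ tokens of $T'$ reduces this number to at most $s/2$. Now order the chosen tokens cyclically, and insert a new common friend from $T'$ between each consecutive pair. The resulting set induces a Hamiltonian graph, so it is a key. ∎

From now on all keys have size at most $\kappa$.

**Lemma 6.**

*(i) If a key lies on $N[x]$, then any two tokens on $N[x]$ can be interchanged in $O(1)$ moves.*

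*(ii) If two disjoint keys lie on $N[x]$, then any token on $N[x]$ outside these keys can be interchanged with any token at distance $2$ from $x$ in $O(1)$ moves.*

*(iii) If four disjoint keys lie on $N[x]$, then any two tokens outside these keys can be interchanged in $O(n/\delta)$ moves.*

*Proof.* (i) Let $Q$ be the key. Consider the two given tokens and the token on $x$. By (F1), each of them has two friends on $N[x]$ that each have two friends in $Q$. Add these friends to $Q$, and then add the three tokens themselves. This gives a 2-connected set of $O(1)$ tokens containing a triangle. Its positions span a star centred at $x$, so Wilson's theorem applies. The number of moves is bounded because the set is bounded.

(ii) Let the keys be $Q_1,Q_2$. Let $t$ be the given token on $N[x]$, let $u$ be the other token, and let $xyz$ be a path to the position $z$ of $u$. By (F1), each of $t,u$ has a friend on $N[x]$ that lies outside $Q_1$ and has a friend in $Q_2$. Hence $Y$ has a path $u=u_0,u_1,\dots,u_r=t$ with $r=O(1)$ such that $u_1,\dots,u_r$ lie on $N[x]$ and outside $Q_1$.

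For $i=1,\dots,r$, use (i) to put $u_i$ on $y$, and then swap it with $u_{i-1}$, which is on $z$. The key $Q_1$ stays on $N[x]$ throughout. At the end $t$ is on $z$, and only $O(1)$ tokens on $N[x]$ are misplaced. Correct these using (i).

(iii) Let the keys be $Q_1,\dots,Q_4$, with union $K$, and let $u,v\notin K$. Call a token *spare* if it is not in $K\cup\{u,v\}$.

Suppose that $K$ lies on $N[y]$ and $yz\in E(X)$. We can transfer $K$ to $N[z]$ in $O(1)$ moves as follows.

1. Interchange each token of $Q_1\cup Q_2$ that is not on $N[z]$ with a spare token on $N[z]$. This uses (i) or (ii), with centre $y$ and keys $Q_3,Q_4$.
2. Do the same for $Q_3\cup Q_4$, with centre $z$ and keys $Q_1,Q_2$.

If $u$ is on $N[y]$, we can carry it to $N[z]$ in the second step too.

In this way, move the centre along a shortest path from $x$ to the position of $u$. Then, carrying $u$, move it to the position of $v$. Interchange $u$ and $v$ by (i). Finally, perform all the earlier transpositions of positions in reverse order. They are still available, because their availability depended only on the positions of the keys. The net effect is to interchange $u$ and $v$. By (F2) the cost is $O(n/\delta)$. ∎

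In Sections 4 and 5 we prove that keys can be assembled.

**Proposition 7.** *Let $\sigma$ percolate, and let $F$ be a set of at most $4\kappa$ tokens. In $O(n)$ moves from $\sigma$ one can reach a configuration in which four disjoint keys, all avoiding $F$, lie on one closed neighbourhood.*

*Proof of Proposition 4 from Proposition 7.* From the two given configurations, reach $\sigma_1$ and $\sigma_2$, where $\sigma_i$ has a union $K_i$ of four disjoint keys on $N[x_i]$ and $K_1\cap K_2=\emptyset$.

Starting from $\sigma_1$, use Lemma 6(iii) with $K_1$ to bring $K_2$ onto $N[x_2]$. Use Lemma 6(i) to put each token of $K_2$ where it is in $\sigma_2$. Then use Lemma 6(iii) with $K_2$, at most $n$ times, to place all other tokens. The total is $O(n^2/\delta)$ moves. ∎

## 4. Rearranging tokens locally

Set
$$h=s/4,\qquad g=\lfloor\varepsilon^3\delta/200\rfloor,\qquad \rho=\lceil10^4/\varepsilon^3\rceil,\qquad q=3\rho .$$
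Thus $g,h=\Theta(\delta)$ and $\rho,q=O(1)$. These choices give
$$6g\le h,\qquad 5g\delta\le\frac\varepsilon2h^2,\qquad \frac{s}{6g}\ge\frac{2\delta}h+2,\qquad \frac{40\delta}g\le\rho. \tag{2}$$
Call a sequence of moves *cheap* if its length is $(\log\delta)^{O(1)}$.

**Lemma 8.** *Let $P=p_0\cdots p_d$ be a path in $X$, and let $S\subseteq N(p_0)\setminus P$. Suppose that the $m$ tokens on $S\cup P$ form a $(d+1)$-connected set. Then any $d+1$ of them can be placed on $P$, in any order, by at most $(d+1)m^{d+1}$ moves inside $S\cup P$.*

*Proof.* We show by induction on $d$ that any one token can be brought to $p_d$ in fewer than $m^{d+1}$ moves. Within the token set, take a path $u_0,\dots,u_r$ from the token on $p_d$ to the desired token.

If $d=0$, swap $u_1,\dots,u_r$ onto $p_0$ in turn. If $d\ge1$ and $u_i$ is on $p_d$, the other tokens form a $d$-connected set. By induction, bring $u_{i+1}$ to $p_{d-1}$ without using $p_d$, and then swap it with $u_i$. This takes at most $(m-1)m^d$ moves in total.

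Now fill $p_d,p_{d-1},\dots,p_0$ in turn, deleting each position and its token once it is filled. ∎

**Lemma 9.** *Let $x\in A\subseteq V(X)$. Suppose that $x$ has at least $h$ neighbours in $A$, and that every vertex of $X[A]$ is within distance $q-2$ of $x$ in $X[A]$. Let $M$ be a $(q-1)$-connected set of at most $2\log^2\delta$ tokens on $N(x)\cap A$, such that every other token on $A$ has at least $q-1$ friends in $M$.*

*Then any at most $\log^2\delta$ tokens on $A$ outside $M$ can be put on any prescribed distinct positions of $A$ by a cheap sequence inside $A$ that ends with $M$ on $N(x)\cap A$.*

*Proof.* Choose a target configuration that has the required properties and differs from the current one on $O(\log^2\delta)$ positions, all in $A$.

We first plan a sequence of $O(\log^2\delta)$ transpositions leading to the target, each involving $x$. If the token on $x$ is misplaced, transpose it to its target position. Otherwise, transpose it with any misplaced token. The token whose target is $x$ is not in $M$. So each token of $M$ only ever occupies its initial position, $x$, or its target position. In particular, $M$ stays on $N[x]$.

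Each planned transposition $(x\,y)$ can be carried out up to a permutation of $M$. Let $P$ be a shortest $x$–$y$ path in $X[A]$, and let $S$ be the set of positions of $M$ outside $P$. The tokens on $S\cup P$ form a $(q-1)$-connected set of size $O(\log^2\delta)$. Lemma 8 cheaply transposes the tokens on the ends of $P$ and restores its interior. The only side effect is to permute the tokens on $S$, all of which lie in $M$.

We therefore reach the target up to a permutation of $M$, which suffices. ∎

Call a nonempty set $T$ of tokens *cohesive* if $\delta(Y[T])\ge3g$ and
$$e_Y(S,T\setminus S)\ge g^2\quad\text{whenever } S\subseteq T \text{ and } |S|,|T\setminus S|\ge g .$$
Using the minimum degree when one side is smaller than $g$, we see that every partition $T=S\sqcup U$ of a cohesive set satisfies
$$e_Y(S,U)\ge g\min(|S|,|U|,g). \tag{3}$$
Two disjoint token sets are *densely joined* if there are at least $5g\delta$ friendships between them.

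**Lemma 10.**

*(a) Every nonempty token set inducing minimum degree at least $2h$ contains a cohesive set inducing minimum degree greater than $h$.*

*(b) A cohesive set remains cohesive on adding a token with at least $3g$ friends in it.*

*(c) The union of two densely joined cohesive sets, each of size at most $2\delta$, is cohesive.*

*Proof.* (a) We adapt an argument of Mader [6]. Take a minimal subset $T$ that has $|T|\ge g$ and spans more than $h|T|-g^2$ edges. The whole set satisfies these conditions, and no set of size exactly $g$ does. By minimality, every degree in $Y[T]$ exceeds $h$. If $T$ is split into two sets of size at least $g$, minimality shows that together they span at most $h|T|-2g^2$ edges. So more than $g^2$ edges cross.

In (b) and (c) the minimum degree is at least $3g$. This handles any partition with a side of size between $g$ and $2g$. So consider a partition whose sides both have more than $2g$ elements.

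For (b), restrict the partition to the original set.

For (c), we are done if either original set has at least $g$ tokens on each side. Otherwise each has fewer than $g$ tokens on its minority side, and their majority sides differ. Then at least $5g\delta-2\cdot g\cdot2\delta\ge g^2$ edges cross. ∎

A token set $M$ *covers* a token if that token has at least $q$ friends in $M$. To *extend* $M$ is to add tokens one at a time, each covered by the set built so far. Extension preserves $q$-connectivity.

**Lemma 11.** *Fix $c=c(\varepsilon)>0$. Let $T$ be cohesive with $|T|\le4\delta$, and let $M,F\subseteq T$ have size at most $\log^2\delta$. If $M$ covers at least $c\delta$ tokens of $T$, then $M$ can be extended by $O(\log\delta)$ tokens of $T\setminus F$ to a set that covers $T$.*

*Proof.* At any stage, let $S$ and $U$ be the sets of covered and uncovered tokens of $T$. By (3), $e_Y(S,U)=\Omega(\delta|U|)$. Tokens that are in $F$ or already chosen account for only $O(|U|\log^2\delta)$ of these edges at their end in $S$. Hence some available token of $S$ has $\Omega(|U|)$ friends in $U$. Add it. By (F3), $U$ is empty after $O(\log\delta)$ steps. ∎

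## 5. Growing a large block

We now prove Proposition 7. Write $\tau$ for the current configuration. It always percolates, because it is reached from $\sigma$ by moves.

A *block* is a set $A$ of positions, together with a *hub* $x\in A$ and a *crew* $M\subseteq\tau(A)$, such that:

- **(B1)** $X[A]$ is connected with diameter at most $\rho$, and $x$ has at least $h$ neighbours in $A$;
- **(B2)** $\tau(A)$ is cohesive and $|A|\le4\delta$;
- **(B3)** $M$ is $q$-connected, covers $\tau(A)$, lies on $N(x)$, and has size at most $\log^2\delta$.

A block is *large* if $|A|\ge D+\delta$. It suffices to create a large block in $O(n)$ moves. Indeed, Lemma 5 then gives four disjoint keys in $\tau(A)\setminus(M\cup F)$, and Lemma 9 brings them onto $N(x)$.

Two disjoint blocks are *adjacent* if an edge of $X$ joins them, and *densely joined* if their token sets are. Every block has more than $h$ positions. So by (2):

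> $(*)$ If two blocks are not densely joined, then at most a fraction $\varepsilon/2$ of the pairs of tokens between them are friends.

To control diameters, call $v\in A$ *remote* if no vertex of $N[v]\cap A$ has at least $g$ neighbours in $A$.

> $(**)$ If $X[A]$ is connected, $|A|\le4\delta$, and $A$ has at most $4\delta/g$ remote positions, then $X[A]$ has diameter at most $\rho$.

To see this, take every fifth vertex of a shortest path in $X[A]$. Their balls of radius $2$ are disjoint, and the ball of a non-remote vertex has at least $g$ elements. So at most $8\delta/g$ vertices were taken, and the path has length less than $40\delta/g\le\rho$.

### 5.1. Two operations

The following operations apply to blocks of size at most $2\delta$. They preserve (B1)–(B3), except possibly for the numerical bounds on diameter and crew size. We check those two bounds in Section 5.4.

**Absorption.** Let $A$ be a block with hub $x$, crew $M$ and token set $T$. Suppose that a position $y$ lies in no block, has a neighbour in $A$, and holds a token with at least $3g$ friends in $T$.

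If $M$ does not cover $\tau(y)$, we first *refresh* the crew, enlarging it within $T$ to cover every token of $Y$ that has at least $g$ friends in $T$. This needs only $O(\log\delta)$ new members. Indeed, fix $q$ members of $M$. Every uncovered token equals, or is a stranger to, one of them, so at most $q\delta$ tokens are uncovered. Each token that we must cover is a friend of an $\Omega(1)$ fraction of the unused tokens of $T$, so (F3) applies. The enlarged crew is $q$-connected because $M$ covers $T$. Lemma 9 brings its new members onto $N(x)$ cheaply.

Now add $y$ to $A$. The token set remains cohesive by Lemma 10(b).

**Merging.** Let $A,A'$ be adjacent, densely joined blocks, with token sets $T,T'$ and crews $M,M'$. Let $x$ be the hub of $A$. We cheaply make $A\cup A'$ a block with hub $x$.

The set $T\cup T'$ is cohesive by Lemma 10(c). By Lemma 11, $M$ has an extension by $O(\log\delta)$ tokens outside $M'$ that covers $T\cup T'$. Since $M$ covers $T$, we may list the new tokens from $T$ first. Bring those onto $N(x)$ by Lemma 9, and add them to the crew. Let $r_1,\dots,r_m\in T'\setminus M'$ be the remaining new tokens, in order.

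Choose $z_1\in A'$ with a neighbour in $A$. Let $z_1,\dots,z_m$ be the first $m$ vertices of a breadth-first search of $X[A']$ from $z_1$. Use Lemma 9 inside $A'$ to put each $r_i$ on $z_i$.

For $i=1,\dots,m$, consider $A_i=A\cup\{z_1,\dots,z_i\}$. Every vertex of $X[A_i]$ is within distance $2\rho+1\le q-2$ of $x$. The tokens on $A_i$ are $T\cup\{r_1,\dots,r_i\}$, and the current crew covers all of them. So Lemma 9, applied inside $A_i$, brings $r_i$ onto $N(x)$. Add it to the crew.

At the end we have a crew for $A\cup A'$, and $M'$ ceases to be a crew.

### 5.2. The process

We maintain a family of disjoint blocks, initially empty. Let $W$ be the set of positions in no block. We stop as soon as a block is large. Until then, all blocks have size less than $D+\delta\le2\delta$, and we perform one of the following rounds.

**Case 1: $W\neq\emptyset$.** Choose $x\in W$ and a set $N_0$ of $\delta$ neighbours of $x$. Put $L=(N_0\cup\{x\})\cap W$, and let $H$ be the component of $Y[\tau(L)]$ containing $\tau(x)$. Any token of $H$ can be brought to $x$, using only moves inside $L$, by swapping the successive tokens of a path in $H$ onto $x$.

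Call a token of $H$ *outgoing* if it has at least $s/2$ friends on $N_0\setminus W$. By (F1), every other token of $H$ has degree at least $s/2=2h$ in $H$.

*Case 1a: no token is outgoing.* By Lemma 10(a), $H$ contains a cohesive set $T$ with $\delta(Y[T])>h$. By (F2), we can bring some $t\in T$ to $x$ in $O(1)$ moves. The set $A$ of positions now holding $T$ satisfies $x\in A\subseteq L\subseteq N[x]$.

Within $T\setminus\{t\}$, count the pairs consisting of a token and a $q$-set of its friends. Since $h<|T|\le\delta+1$ and all degrees there exceed $h-1$, some $q$ tokens have $\Omega(\delta)$ common friends. These $q$ tokens and $q$ of their common friends span a $K_{q,q}$. They therefore form a $q$-connected subset of $T\setminus\{t\}$ covering $\Omega(\delta)$ tokens of $T$.

By Lemma 11, extend this set within $T\setminus\{t\}$ to a crew of size $O(\log\delta)$ covering $T$. It already lies on $N(x)$. Add the block $A$, with hub $x$, to the family, and call it a *seed*.

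If there is an outgoing token, bring a nearest one, $v$, to $x$. This takes $O(1)$ moves by (F2). There are two possibilities.

*Case 1b: $v$ has at least $3g$ friends on $N_0\cap A$ for some block $A$.* Absorb $x$ into $A$. Note that $x$ is not remote in the enlarged block.

*Case 1c: there is no such block.* Then more than $s/(6g)\ge2\delta/h+2$ blocks meet $N_0$. A block holding fewer than $3g$ friends of $v$ holds at least $h/2$ strangers of $v$, so there are at most $2\delta/h$ such blocks. Choose a block $A$ that meets $N_0$ and holds at least $3g$ friends of $v$.

By $(*)$, each other block that is not densely joined to $A$ holds, on average, at least $h/2$ strangers of a token on $A$. So there are at most $2\delta/h$ such blocks too. Choose a block $A'\ne A$ that meets $N_0$ and is densely joined to $A$. Absorb $x$ into $A$, and merge the result with $A'$.

**Case 2: $W=\emptyset$, and two adjacent blocks are densely joined.** Merge them.

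**Case 3: $W=\emptyset$, and no two adjacent blocks are densely joined.** In the next subsection we show that a cheap sequence of moves makes a merge possible, without changing the token set or crew of any block. Perform this sequence and the merge.

### 5.3. Progress in Case 3

Let $G$ be the adjacency graph of the blocks. For a block $A$, let $\Gamma(A)$ be the union of the blocks adjacent to $A$.

**Degree estimates.** By $(*)$, a token on $A$ has on average at least $(1-\varepsilon/2)|\Gamma(A)|$ strangers on $\Gamma(A)$. This number is at most $D\le(1-\varepsilon/2)^2\delta$. Hence
$$|\Gamma(A)|\le\delta-s/2\qquad\text{and}\qquad|\Gamma(A)|\le D+s/2. \tag{4}$$
All neighbours of a position $y\in A$ lie in $A\cup\Gamma(A)$. So (4) gives
$$|(A\cup\Gamma(A))\setminus N(y)|\le|A|-s/2. \tag{5}$$
In particular, $y$ has at least $s/2$ neighbours in $A$, and at least $s/2$ neighbours in each adjacent block of size at least $|A|$. Adjacent blocks are therefore joined by at least $hs/2$ edges of $X$.

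**Distinct non-adjacent blocks are densely joined.** Let $A,Z$ be such blocks, with $|A|\le|Z|$. The average number of strangers on $\Gamma(A)$ of a token on $A$ is at least
$$|\Gamma(A)|-s/2\ge\delta-|A|-s/2 .$$
So its average number of strangers on $Z$ is at most
$$D-\delta+|A|+s/2\le|Z|-s/2 .$$
This gives at least $hs/2\ge5g\delta$ friendships between the blocks.

**Using percolation.** There are at least two blocks, since $n>D+\delta$. Also $G$ is not complete. Otherwise two blocks $A,B$ would give $n\le|\Gamma(A)|+|\Gamma(B)|\le D+\delta$, by (4).

Group the blocks into classes according to their closed neighbourhoods in $G$. The unions of the classes form a partition of $V(X)$ with at least two parts. Since $\tau$ percolates, some two classes are joined both by an edge of $X$ and by a friendship. Every block of one of these classes is adjacent to every block of the other. Hence there are adjacent blocks $A_1,A_2$, joined by a friendship, with $N_G[A_1]\ne N_G[A_2]$. Assume that $|A_1|\le|A_2|$.

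**Claim.** *We can name these two blocks $A,B$, in some order, and find a block $Z\in N_G[B]\setminus N_G[A]$ such that*
$$e_X(A,B^*)=\Omega(\delta^2),$$
*where $B^*$ is the set of positions of $B$ with a neighbour in $Z$.*

*Proof.* Suppose first that there is $Z\in N_G[A_1]\setminus N_G[A_2]$. Take $B=A_1$ and $A=A_2$. Since $e_X(B,Z)\ge hs/2$, we have $|B^*|\ge hs/(4\delta)$. Each position of $B$ has at least $s/2$ neighbours in $A$, which gives the bound.

Otherwise $N_G[A_1]\subsetneq N_G[A_2]$. Take $A=A_1$, $B=A_2$, and any $Z\in N_G[B]\setminus N_G[A]$. The neighbours of any $y\in A$ lie in $B\cup(\Gamma(B)\setminus Z)$. By (4), at least $|Z|+s/2$ of them lie in $B$. By (5), a fixed position of $Z$ has at most $|Z|-s/2$ non-neighbours in $B$. So every $y\in A$ has at least $s$ neighbours in $B^*$. ∎

**Trading two positions.** Each of $X[A]$ and $X[B]$ has at most $2\delta$ vertices and minimum degree at least $s/2$. A greedy choice gives a dominating set of size $O(\log\delta)$ in each. Joining its vertices to the hub by shortest paths gives a connected dominating set of size $O(\log\delta)$. Such a set contains every cut vertex.

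By the Claim, we can therefore choose an edge $yz$, with $y\in A$ and $z\in B^*$, such that:

- neither endpoint is a hub or a cut vertex of its block;
- $y$ has at least two neighbours in $B$, and $z$ has at least two neighbours in $A$.

Indeed, these requirements exclude only $O(\delta\log\delta)$ edges.

Let $t\in\tau(A)$ and $u\in\tau(B)$ be friends, and let $M$ be the crew of $A$. Apply Lemma 9 with $M\setminus\{t\}$ to put $t$ on $y$. In the same way put $u$ on $z$. Swap $t$ and $u$, and replace $A$ and $B$ by
$$A'=(A\setminus\{y\})\cup\{z\},\qquad B'=(B\setminus\{z\})\cup\{y\}.$$

These sets hold the same tokens that $A$ and $B$ held. They induce connected graphs, in which every old position still has at least $s/2-1\ge h$ neighbours. So they have no remote positions, and $(**)$ gives (B1). If $t$ or $u$ belongs to a crew, return it to the neighbourhood of its hub by Lemma 9.

Now $A'$ and $B'$ are blocks. The block $A'$ is adjacent to $Z$, through $z$. It is densely joined to $Z$ because $A$ was. So $A'$ and $Z$ can be merged, as required.

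### 5.4. The remaining bounds

**Diameters.** A seed has no remote positions. Enlarging a block never makes an old position remote, and the trade in Case 3 leaves no remote positions in the two blocks involved. Only Case 1c can create a remote position. It creates at most one, and a merge follows.

Thus a block formed from $j$ seeds has at most $j-1$ remote positions at the end of a round, and at most $j$ during a round. Since $j\le4\delta/h\le4\delta/g$, statement $(**)$ gives the diameter bound at every stage.

**Crew sizes.** Follow a crew from its creation until it is discarded. The token set of its block only grows, and never exceeds $4\delta$ in size. Each merge adds at least $h$ tokens to it.

Between two refreshes the token set gains more than $2g$ tokens. This is because the token causing the second refresh had fewer than $g$ friends in the set at the first refresh, and now has at least $3g$.

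So each crew is enlarged $O(1)$ times, by $O(\log\delta)$ tokens each time. Its size stays below $\log^2\delta$.

**Number of moves.** Case 1 decreases $|W|$, so it occurs at most $n$ times. There are at most $n/h$ seeds, and hence at most $n/h$ merges. Every round of Case 2 or 3 includes a merge. So the process terminates, and it can terminate only with a large block.

We used $O(1)$ moves in each round of Case 1 to bring a token to $x$. All other moves belong to $O(n/\delta)$ cheap sequences. The total is $O(n)$. This proves Proposition 7, and with it Theorem 3. ∎

## 6. The weighted problem

In this section, neighbourhoods are taken in an auxiliary graph $G$. Let $G_7$ be the graph obtained from $K_4$ by subdividing once each of the three edges at one vertex. It has a *centre*, three *middle* vertices, and a triangle. This is the seven-vertex graph of [7, Section 7].

**Proposition 12.** *Let $k\ge5$ be an integer, and let $\alpha>3/(k+1)$ and $\gamma<2/k$. Suppose that a connected graph $G$ with at least two vertices has positive vertex weights $w$, of total $1$, such that*
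$$w(N[v])\ge\alpha\quad\text{and}\quad w(N(v))\le\gamma\qquad\text{for all }v .$$
*Then $k=5$ and $9\alpha\le3+4\gamma$.*

*Proof.* Take such a graph $G$ with the least number $m$ of vertices. Since $2\gamma<1$, we have $m\ge3$. Call two vertices *twins* if they have the same neighbours outside the pair. Identifying twins and adding their weights preserves the hypotheses, so $G$ has no twins.

Multiply all weights by $k(k+1)$. The total weight is now $k(k+1)$, and
$$w(N[v])>3k,\qquad w(N(v))<2k+2,\qquad w(v)>k-2. \tag{6}$$
It follows that $G$ has maximum degree at most $3$, and at most $2$ if $k\ge8$. We record two further consequences.

**(D)** *$G$ has no connected dominating set of size at most $2$. If $k\le7$, it has none of size at most $k-3$.*

A single dominating vertex can be extended to a dominating edge, so let $J$ be a connected dominating set of size $j\ge2$. The sum $\sum_{v\in J}w(N(v))$ counts every vertex at least once, and it counts the members of $J$ at least $2j-2$ times in total. Hence
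$$k(k+1)<j(2k+2)-(j-2)(k-2)=j(k+4)+2k-4 .$$
This is false for $j=2$. It is also false for $j\le k-3$ when $k\le7$.

**(P)** *If $k=5$, any two closed neighbourhoods meet. If $k\in\{6,7\}$, at most $k-5$ vertices lie outside the union of two disjoint closed neighbourhoods.*

Indeed, the weight outside two disjoint closed neighbourhoods is less than $k(k-5)$, which is less than $(k-4)(k-2)$ for $k\le7$.

**Step 1: $G$ has no leaf.** Suppose that $v_1$ is a leaf with neighbour $v_2$. By (D), there is a path $v_1v_2v_3v_4$ with $v_4\notin N[v_2]$. The sum $w(N(v_2))+w(N(v_3))$ is less than $4k+4$ and includes $w(v_1)+w(v_2)>3k$. So
$$(\deg v_2+\deg v_3-2)(k-2)<k+4 .$$
This forces $\deg v_2=\deg v_3=2$ and $k\le7$. Since $N[v_1]\cap N[v_4]=\emptyset$, (P) gives $k\ge6$.

By (D), some vertex is not dominated by $\{v_2,v_3,v_4\}$. For every such vertex $z$, the sets $N[z]$ and $N[v_1]$ are disjoint and both miss $v_3,v_4$. By (P), $k=7$ and $N[z]=V(G)\setminus\{v_1,\dots,v_4\}$. Choose a neighbour $v_5\ne v_3$ of $v_4$. Then $\{v_2,v_3,v_4,v_5\}$ is a connected dominating set, contradicting (D).

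**Step 2: $G$ is not regular.** If $G$ is $d$-regular, summing the original inequalities gives $d/\gamma\le m\le(d+1)/\alpha$. For $d=2$ this gives $k<m<k+1$. For $d=3$ it gives $3k/2<m<4(k+1)/3$, which has no integer solution for $k=5,6,7$.

Thus all degrees are $2$ or $3$, both values occur, and $k\le7$.

**Step 3: $k\notin\{6,7\}$.** Suppose that $k\in\{6,7\}$. Call a vertex *light* if it has a neighbour of degree $3$. By (6), a light vertex has weight less than $2k+2-2(k-2)=6$. Since $18\le3k$, the closed neighbourhood of a vertex of degree $2$ cannot consist of light vertices only. There are two cases.

- *Case I: some vertex $v$ of degree $3$ is not light.* Its neighbours $u=u_1,u_2,u_3$ have degree $2$. As there are no twins, their other neighbours $z_1,z_2,z_3$ are distinct and lie outside $N[v]$.
- *Case II: every vertex of degree $3$ is light.* Take an edge $vu$ with $\deg v=3$ and $\deg u=2$. Both ends are light, so the other neighbour $z$ of $u$ is not light. Thus $z$ has degree $2$, and so does its other neighbour $y$.

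*There are two vertices of degree $3$ whose incident edges form a forest.* We use that the number of vertices of degree $3$ is even. In Case I, take $v$ and any other such vertex. They are non-adjacent and have at most one common neighbour.

In Case II, write $N(v)=\{u,a,b\}$ with $\deg a=3$. If $a$ and $b$ are non-adjacent, take $v$ and $a$, which have no common neighbour. If they are adjacent, then $\deg b=3$, since otherwise $N[b]$ would consist of three light vertices. So there is a fourth vertex $c$ of degree $3$. It is adjacent to neither $v$ nor $u$. It is not adjacent to both $a$ and $b$, since they are not twins. Take $v$ and $c$.

Extend this forest to a spanning tree. The tree has at least four leaves, and its other vertices form a connected dominating set. By (D), $m\ge k+2\ge8$.

At most seven vertices lie within distance $2$ of $u$. So $N[u]$ is disjoint from some other closed neighbourhood, and (P) gives $m\le3+4+(k-5)$. Therefore
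$$m=k+2 .$$
Moreover, *any two vertices of degree $2$ are within distance $2$*, since otherwise (P) would give $m\le k+1$.

*Exactly three vertices have degree $2$, and every vertex outside $N(u)$ is light.* In Case I, a further vertex of degree $2$ would be within distance $2$ of each $u_i$. It would then lie in $N[z_1]\cap N[z_2]\cap N[z_3]$ and so have three neighbours, a contradiction. Every vertex other than $v$ has at most one neighbour among the $u_i$, so it is light.

In Case II, let $y'$ be the neighbour of $y$ other than $z$. The only vertices within distance $2$ of $z$ are $v,u,z,y,y'$, so all others have degree $3$. Suppose that $\deg y'=2$. As $y'$ is within distance $2$ of $u$, it is adjacent to $v$. Exactly one edge then leaves the 5-cycle $vuzyy'$. The other $m-5\in\{3,4\}$ vertices would span $(3(m-5)-1)/2$ edges, which is impossible. So $\deg y'=3$, and every vertex except $z$ is light.

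Now $m-3$ must be even, so $m=9$ and $k=7$. In both cases $N(u)$ and $N(v)$ are disjoint and together contain five vertices. The other four vertices are light. So the total weight is less than $16+16+4\cdot6=56=k(k+1)$, a contradiction.

**Step 4: if $k=5$, then $G\cong G_7$.** By (P), $G$ has diameter at most $2$. Call a 5-cycle *forbidden* if every vertex of $G$ has at least two neighbours on it. No forbidden cycle exists, since summing over its open neighbourhoods would give $5\gamma\ge2$.

Let $v$ have degree $2$, with neighbours $a,b$, and put $R=V(G)\setminus N[v]$. Every vertex of $R$ is adjacent to $a$ or $b$. By (D), $a$ and $b$ are non-adjacent, and neither is adjacent to all of $R$. Thus $2\le|R|\le4$.

If $|R|=2$, then $G=C_5$, contrary to Step 2.

If $|R|=3$, we may assume that $a$ has neighbours $a_1,a_2\in R$ and that the third vertex $b_1$ is adjacent to $b$. Since $b_1$ is within distance $2$ of $a$, it is adjacent to, say, $a_1$. Then $vaa_1b_1b$ is forbidden.

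So $|R|=4$. Write $N(a)=\{v,a_1,a_2\}$ and $N(b)=\{v,b_1,b_2\}$. By the diameter bound, each $a_i$ is adjacent to some $b_j$, and conversely. We may therefore assume that $a_1b_1$ and $a_2b_2$ are edges.

If neither $a_1a_2$ nor $b_1b_2$ is an edge, the diameter bound forces the edges $a_1b_2$ and $a_2b_1$, and $vaa_1b_1b$ is forbidden. The same cycle is forbidden if both $a_1a_2$ and $b_1b_2$ are edges. So exactly one of them is an edge. The degree bound allows no further edges, and $G\cong G_7$.

**Step 5: the inequality.** Return to weights of total $1$. Let $p$ be the weight of the centre, $r$ the total weight of the middle vertices, and $t$ the total weight of the triangle. Sum the closed-neighbourhood inequalities over the triangle, and both kinds of inequality over the middle vertices. This gives
$$3\alpha\le3t+r,\qquad3\alpha\le3p+r+t,\qquad3p+t\le3\gamma .$$
Hence
$$27\alpha\le2(3t+r)+7(3p+r+t)=9(p+r+t)+4(3p+t)\le9+12\gamma .\qquad∎$$

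## 7. Proofs of Theorem 1 and Corollary 2

Suppose that $X$ is connected and that $\sigma$ does not percolate. Define the *quotient* $G$ as follows. Its vertices are the parts of $\mathcal P(\sigma)$, a part $A$ has weight $|A|/n$, and two parts are adjacent if an edge of $X$ joins them.

Then $G$ is connected and has at least two vertices. The closed neighbourhood of a position in $A$ lies within the parts of $N_G[A]$. A token on $A$ is a stranger to every token on an adjacent part. Therefore
$$w(N_G[A])\ge\frac{\delta(X)+1}n,\qquad w(N_G(A))\le1-\frac{\delta(Y)+1}n. \tag{7}$$

### Proof of Theorem 1(a)

Put $\alpha=(\delta(X)+1)/n$, $\beta=(\delta(Y)+1)/n$ and $\gamma=1-\beta$. Let $k=\max(5,\lfloor3/\alpha\rfloor)$, so that $\alpha>3/(k+1)$. We also have $\gamma<2/k$. If $\alpha\le3/5$, this follows from $(\alpha,\beta)\notin\mathcal R$. If $\alpha>3/5$, it follows from $\beta\ge\alpha$.

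In particular $\gamma<4\alpha/5$. So, for large $\delta_0$,
$$\delta(X)+\delta(Y)-n=(\alpha-\gamma)n-2>\frac{\delta(X)+1}5-2\ge\frac{\delta(X)}6 .$$
By Theorem 3 with $\varepsilon=1/6$, it suffices to show that every configuration percolates.

If one does not, then (7) and Proposition 12 give $k=5$ and $9\alpha+4\beta\le7$. Since $k=5$ implies $\alpha>1/2$, it follows that $\beta<5/8$. Thus $(\alpha,\beta)\in\mathcal R$, a contradiction. ∎

### Proof of Theorem 1(b)

We use the construction of [1, 2, 7]. Let $G$ be $C_k$ with $k\ge5$, or $G_7$, and replace each vertex by a nonempty set. Make each set a clique in both $X$ and $Y$. Join two sets completely in $X$ if they are adjacent in $G$, and completely in $Y$ otherwise.

Both graphs are connected, since $G$ and its complement are. The sets form a closed partition for the identity configuration, so $\mathrm{FS}(X,Y)$ is disconnected.

Put $\alpha=(d_1+1)/n$ and $\gamma=1-(d_2+1)/n$. If $\alpha\le3/k$ and $\gamma\ge2/k$ for some $k\ge5$, take $C_k$ with equal weights.

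Otherwise $3/8\le\gamma<2/5$ and $9\alpha\le3+4\gamma$. Take $G_7$, with weight $2\gamma/3$ on the centre, $(3-5\gamma)/9$ on each middle vertex, and $\gamma/3$ on each triangle vertex. These weights sum to $1$. Open neighbourhoods have weight at most $\gamma$, and closed ones have weight at least $(3+4\gamma)/9\ge\alpha$.

In either case, round the numbers $nw(v)\ge1$ up or down to set sizes with sum $n$. A closed neighbourhood involves at most four sets, and an open one at most three. Each size changes by less than $1$. Hence $\delta(X)\ge d_1-3$ and $\delta(Y)\ge d_2-2$. ∎

### Proof of Corollary 2

(a) Every point of $\mathcal R$ satisfies $2a+3b\le3$. This is clear for the sets indexed by $k$. In the last set,
$$2a+3b=\tfrac29(9a+4b)+\tfrac{19}9b\le\tfrac{23}8 .$$
The hypothesis gives $2(\delta(X)+1)+3(\delta(Y)+1)>3n$, so Theorem 1(a) applies. The blow-up of $C_k$ with equal parts has $2\delta(X)+3\delta(Y)=3n-5$, and its degrees can be arbitrarily large.

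(b) Suppose that neither listed condition holds. Then no $(\alpha,\beta)$ with $\alpha>a$ and $\beta>b$ lies in $\mathcal R$. So Theorem 1(a) applies for large $n$, after exchanging $X$ and $Y$ if necessary, and it gives diameter at most $Cn/a$.

If one of the conditions holds, apply Theorem 1(b) for large $n$, with $d_1=\lceil an\rceil+3$ and $d_2=\lceil bn\rceil+3$.

(c) Put $f=3m+\max(0,r-2)$. In the blow-up of $C_5$ with parts as equal as possible, any three parts contain at least $f$ vertices. Both minimum degrees are at least $f-1$, so $d_n\ge f$.

Now suppose that $\delta(X),\delta(Y)\ge f$ and that $\mathrm{FS}(X,Y)$ is disconnected. For large $n$ both graphs are connected, and Theorem 3 applies with $\varepsilon=1/6$. So some configuration does not percolate.

In its quotient $G$, closed neighbourhoods have weight at least $3/5-o(1)$ and open ones have weight at most $2/5+o(1)$, by (7). Each weight is therefore at least $1/5-o(1)$, and $G$ has at most five vertices. Every connected graph on two to four vertices has a dominating edge, which the bound on open neighbourhoods excludes. So $G$ has five vertices, each of weight $1/5+o(1)$. Each must have degree $2$, and hence $G=C_5$.

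Three consecutive parts contain a closed neighbourhood of $X$. Three non-consecutive parts hold a closed neighbourhood of $Y$. So any three parts contain at least $f+1$ positions. But the two largest parts contain at least $2m+\min(r,2)=n-f$ positions, a contradiction. Therefore $d_n=f$. ∎

## References

[1] N. Alon, C. Defant and N. Kravitz, Typical and extremal aspects of friends-and-strangers graphs, *J. Combin. Theory Ser. B* 158 (2023), 3–42.

[2] K. Bangachev, On the asymmetric generalizations of two extremal questions on friends-and-strangers graphs, *European J. Combin.* 104 (2022), 103529.

[3] L. Bertini and C. Toninelli, Exclusion processes with degenerate rates: convergence to equilibrium and tagged particle, *J. Stat. Phys.* 117 (2004), 549–580.

[4] C. D. Brummitt, S. Chatterjee, P. S. Dey and D. Sivakoff, Jigsaw percolation: what social networks can collaboratively solve a puzzle?, *Ann. Appl. Probab.* 25 (2015), 2013–2038.

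[5] C. Defant and N. Kravitz, Friends and strangers walking on graphs, *Combinatorial Theory* 1 (2021).

[6] W. Mader, Existenz $n$-fach zusammenhängender Teilgraphen in Graphen genügend großer Kantendichte, *Abh. Math. Sem. Univ. Hamburg* 37 (1972), 86–97.

[7] K. Mawhinney, Connectivity and diameter of friends and strangers graphs using minimum degree, arXiv:2610.20648 (2026).

[8] R. M. Wilson, Graph puzzles, homotopy, and the alternating group, *J. Combin. Theory Ser. B* 16 (1974), 86–96.
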